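\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\addtocounter{section}{-1}

\begin{document}

\title{Compact groups of automorphisms of almost complex six-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we classify the finite groups, and more generally the compact Lie groups, which preserve an almost complex structure on the six-sphere: they are exactly the closed subgroups of $G_2$. In particular, every finite group of automorphisms of a complex structure on $S^6$ embeds in $G_2$. Moreover, we determine the fixed locus and the local action of any automorphism of finite order. The results hold for all integral homology six-spheres.
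\end{abstract}

\maketitle

\section{Introduction}

An \emph{almost complex six-sphere} will be a closed smooth $6$-manifold $X$ with the integral homology of $S^6$, together with an almost complex structure $J$. An \emph{automorphism} of $X$ is a diffeomorphism preserving $J$. A \emph{compact group of automorphisms} is a compact Lie group, possibly finite, acting smoothly and effectively by automorphisms. The classical example is the unit sphere in the imaginary octonions, with the action of the compact exceptional group $G_2$. Integrable examples were found only recently \cite{Al,En,Vi}.

This paper is concerned with the problem of finding all the compact symmetry groups of such structures. Earlier results deal with connected groups. Huckleberry, Kebekus and Peternell \cite{HKP} proved that a complex structure on $S^6$ of algebraic dimension zero has at most two independent holomorphic vector fields. The examples of Viaclovsky \cite{Vi} carry an action of $\C^*$ which fixes a rational curve. Vector fields and circle actions with two isolated fixed points were studied in \cite{Ko,Ja}. These results do not restrict the groups of components, and as far as we know the finite groups have not been classified.

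The problem is also a case of the question whether a finite group acting smoothly and effectively on $S^n$ is isomorphic to a subgroup of $\Or(n+1)$. For orientation preserving actions on $S^4$ this is true, by work of Mecchia--Zimmermann \cite{MZ} and Chen--Kwasik--Schultz \cite{CKS}, and simple groups in higher dimension are studied in \cite{GZ}. For topological actions it is false as soon as $n\geq 6$, by Zimmermann \cite{Zi}, where the smooth case is left open.

We prove that no almost complex structure has a compact symmetry group which does not already occur for the octonionic one.

\begin{thm}\label{main}
A compact Lie group $G$ is a group of automorphisms of an almost complex six-sphere $X$ if and only if it is isomorphic to a closed subgroup of $G_2$.

Moreover, if $g$ is an automorphism of $X$ of finite order $n>1$, then its fixed locus $X^g$ and the eigenvalues of its differential at the fixed points are as follows:
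\[
\begin{array}{c|c|l}
n & X^g & \text{\rm eigenvalues}\\[3pt]
\hline
&&\\[-8pt]
2 & S^2 & (1,-1,-1)\\[4pt]
>2 & S^2 & (1,\lambda,\lambda^{-1})\\[4pt]
>2 & \text{\rm two points} & (\lambda_1,\lambda_2,\lambda_3)\ \text{\rm and}\ (\lambda_1^{-1},\lambda_2^{-1},\lambda_3^{-1}),\quad \lambda_1\lambda_2\lambda_3=1.
\end{array}
\]
\end{thm}

As a consequence, a finite group acting on $S^6$ with an invariant almost complex structure is isomorphic to a subgroup of $\SO(7)$. The only non-abelian finite simple groups which occur are $A_5$, $L_2(7)$, $L_2(8)$, $L_2(13)$ and $U_3(3)$. The necessary condition applies to every complex structure on $S^6$, of any algebraic dimension. The converse uses the octonionic structure, which is not integrable, and we do not decide which subgroups of $G_2$ occur for integrable structures.

The passage from fixed point data to an embedding in an exceptional group has a model in Mukai's theorem on $K3$ surfaces \cite{Mu}. The division into groups with an abelian normal subgroup and almost simple groups of small rank follows \cite{MZ}. The new points are the determination of the local actions, where the elements of order $2^k$ are the delicate case, and the construction of embeddings in $G_2$ from the geometry of an invariant sphere or pair of points.\\

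The paper is organized as follows. Section 1 lists the subgroups of $G_2$ which we need and recalls a result on simple groups.

In Section 2 we find the fixed locus of an automorphism of finite order by Smith theory, and its local action by the holomorphic Lefschetz formula and the $G$-signature theorem, see Theorem \ref{local}.

In Section 3 we show that a group embeds in $\SO(4)$ if one of its normal subgroups has a $2$-sphere as fixed locus. Section 4 treats the groups which preserve a pair of points.

In Section 5 we describe the elementary abelian subgroups and we prove the theorem for the groups having a non-trivial finite abelian normal subgroup. The remaining groups are classified in Section 6.

\section{The group $G_2$}

The compact group $G_2$ is the automorphism group of the octonions. It acts effectively on the unit sphere $S^6$ in the imaginary octonions, and it preserves the almost complex structure $J_x(v)=xv$. This gives the ``if'' part of Theorem \ref{main}.

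The \emph{$p$-rank} of a group is the largest $r$ such that it contains $(\Z/p)^r$. The following result is due to Alperin, Brauer and Gorenstein \cite{ABG} in rank two and to Stroth \cite{St} in rank three. It can also be read from the classification of finite simple groups and the ranks computed in \cite{GLS}.

\begin{thm}\label{rank}
A non-abelian finite simple group has $2$-rank at least two. If its $2$-rank is at most three, then it is one of the following, where $q$ is odd:
\[
L_2(q),\quad L_3(q),\quad U_3(q),\quad G_2(q),\quad {}^3D_4(q),\quad {}^2G_2(q)\ (q\geq 27),
\]
\[
U_3(4),\quad L_2(8),\quad Sz(8),\quad U_3(8),\quad A_7,\quad M_{11},\quad M_{12},\quad J_1,\quad O'N.
\]
\end{thm}

\subsection*{Notation}
We write $L_n(q)$ and $U_n(q)$ for the projective special linear and unitary groups, and $D_n$ for the dihedral group of order $2n$. The normalizer and the centralizer of a subgroup $E\subset G$ are $N_G(E)$ and $C_G(E)$. Tangent spaces are always regarded as complex vector spaces.

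\subsection*{Examples}
The following are closed subgroups of $G_2$ (for the finite ones see \cite{CW,Gr}).
\begin{enumerate}[$-$]
\item The group $\SO(4)=(\SU(2)\times\SU(2))/\pm(1,1)$, the stabilizer of a quaternion subalgebra. It contains $\SO(3)$, hence $A_5$.
\item The group $\SU(3)\rtimes \Z/2$, the stabilizer of a pair of antipodal points. It is the group of real linear maps of $\C^3$ generated by $\SU(3)$ and complex conjugation.
\item The non-split extension $2^3\cdot\GL_3(2)$ of $\GL_3(2)$ by its natural module. It is unique, since $H^2(\GL_3(2),\F_2^3)\cong\Z/2$ (see \cite{Be}).
\item The groups $\PGL_2(7)$, $L_2(8)$, $L_2(13)$ and $\Aut(U_3(3))$.
\end{enumerate}

\section{Automorphisms of finite order}

Let $X$ be an almost complex six-sphere. A compact group of automorphisms preserves a Hermitian metric and can be linearized at a fixed point. Thus its fixed locus is a closed almost complex submanifold, and it acts faithfully on the tangent space at any fixed point. Automorphisms preserve the orientation, so that they act trivially on cohomology.

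\begin{lemma}\label{fix}
Let $g\neq 1$ be an automorphism of finite order. Then $X^g$ is either a pair of points or a $2$-sphere. Moreover, the determinant $\delta(g)$ of $g$ on $T_xX$ is the same for all $x\in X^g$.
\end{lemma}

\begin{proof}
The topological Lefschetz formula gives $\chi(X^g)=2$. If $g$ has prime order $p$, then by Smith theory \cite[Ch.~III]{Br} the fixed locus is a mod $p$ homology sphere, of dimension $0$, $2$ or $4$. In the last case it would be an almost complex $4$-manifold with Euler characteristic $2$ and signature $0$. Its Todd genus would be $1/2$, which is impossible.

In general, let $h$ be a power of $g$ of prime order, so that $X^g\subset X^h$. If $X^h$ is a pair of points, then $X^g=X^h$ since $\chi(X^g)=2$. If $X^h$ is a sphere, then $g$ acts on it preserving the orientation, hence either trivially or with two fixed points.

Since $H^2(X,\Z)=0$, the line bundle $\Lambda^3T^*X$ has a section $\Omega$ of length one for an invariant metric. Since $H^1(X,\Z)=0$, we have $g^*\Omega=e^{2\pi i\varphi}\Omega$ for a continuous real function $\varphi$. If $n$ is the order of $g$, then $\sum_{j=0}^{n-1}\varphi\circ g^j$ takes integer values, so it is constant. On $X^g$ it equals $n\varphi$, and this gives the second statement.
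\end{proof}

We will use two consequences of the equivariant index theorem \cite{AS}. The first one is the holomorphic Lefschetz formula. It computes the trace $L(g)$ of $g$ on the index of the operator $\bar\partial+\bar\partial^*$, which is elliptic for any almost complex structure. Thus $L$ is a virtual character of any finite group of automorphisms, and $L(1)=c_1c_2/24=0$. The second one is the $G$-signature theorem. Here the signature of $g$ vanishes, because $H^3(X,\Z)=0$.

If $X^g=\{x,y\}$, with eigenvalues $\lambda_j$ at $x$ and $\mu_j$ at $y$, the two formulas read
\begin{equation}\label{L0}
L(g)=\prod_{j=1}^3\frac{1}{1-\lambda_j^{-1}}+\prod_{j=1}^3\frac{1}{1-\mu_j^{-1}},
\end{equation}
\begin{equation}\label{S0}
\prod_{j=1}^3\frac{1+\lambda_j}{1-\lambda_j}+\prod_{j=1}^3\frac{1+\mu_j}{1-\mu_j}=0.
\end{equation}
If $X^g$ is a sphere $S$, then its normal bundle $N$ has degree $-2$, since $c_1(X)=0$. Let $\lambda_1,\lambda_2$ be the eigenvalues on $N$ and let $d_1,d_2$ be the degrees of the eigenbundles. If $\lambda_1=\lambda_2$, only the sum $d_1+d_2=-2$ is defined, and only this sum appears below. We have
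\begin{equation}\label{L2}
L(g)=\frac{1}{(1-\lambda_1^{-1})(1-\lambda_2^{-1})}\left(1-\frac{d_1}{\lambda_1-1}-\frac{d_2}{\lambda_2-1}\right)
\end{equation}
and, provided that $\lambda_1,\lambda_2\neq-1$,
\begin{equation}\label{S2}
\frac{d_1}{\lambda_1-\lambda_1^{-1}}+\frac{d_2}{\lambda_2-\lambda_2^{-1}}=0.
\end{equation}

\begin{lemma}\label{sphere}
Let $g$ be an automorphism of finite order $n>1$.
\begin{enumerate}[a)]
\item If $n=2$, then $X^g$ is a sphere and $g$ acts as $-1$ on its normal bundle.
\item If $n>2$ and $X^g$ is a sphere, then $\lambda_1\lambda_2=1$, $\lambda_1\neq\lambda_2$ and $d_1=d_2=-1$.
\end{enumerate}
In both cases $\delta(g)=1$ and $L(g)=0$.
\end{lemma}

\begin{proof}
An involution with two fixed points would have $L(g)=1/4$ by (\ref{L0}), and this is not an algebraic integer. This proves a).

In case b) every non-trivial power of $g$ has the same fixed locus by Lemma \ref{fix}, so that $\lambda_1,\lambda_2$ are primitive $n$-th roots of unity. They are distinct by (\ref{S2}), since $d_1+d_2\neq0$. The numbers $\nu_j=\lambda_j-\lambda_j^{-1}$ are non-zero and conjugate over $\Q$, and $d_1\nu_2=-d_2\nu_1$. Taking norms we find $|d_1|=|d_2|$, hence $d_1=d_2=-1$ and
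\[
0=\nu_1+\nu_2=(\lambda_1+\lambda_2)(1-\lambda_1^{-1}\lambda_2^{-1}).
\]
If $\lambda_2=-\lambda_1$, then $g^2$ has equal eigenvalues on $N$, so it has order two by what we just proved. Then $n=4$ and again $\lambda_1\lambda_2=1$. The vanishing of $L(g)$ follows from (\ref{L2}).
\end{proof}

\begin{thm}\label{local}
Let $g$ be an automorphism of finite order $n$ with $X^g=\{x,y\}$. Then $\delta(g)=1$, the eigenvalues at $y$ are the inverses of those at $x$, and $L(g)=0$.
\end{thm}

\begin{proof}
The last claim follows from the first two and (\ref{L0}). We argue by induction on $n$.

Assume first that all non-trivial powers of $g$ have isolated fixed points. Then $n$ is odd by Lemma \ref{sphere}. We apply the theorem of Atiyah, Bott and Milnor \cite[Theorem 7.27]{AB}: if a compact group acts smoothly on a homology sphere with two fixed points, and freely elsewhere, then the two tangent representations are isomorphic over the reals. Thus the $\mu_j$ are obtained by inverting the $\lambda_j$ with $j$ in some subset $I$. By (\ref{S0}) the cardinality of $I$ is odd, and by Lemma \ref{fix} we have $\prod_{j\in I}\lambda_j^2=1$. Since $n$ is odd and $\lambda_j\neq1$, this forces $|I|=3$ and $\delta(g)=1$.

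We can now assume that a non-trivial power of $g$ fixes a sphere $S$. Then $g$ rotates $S$, with eigenvalue $t\neq1$ at $x$ and $t^{-1}$ at $y$. Let $a,b$ be the eigenvalues on $N_x$ and $a',b'$ those on $N_y$, so that
\[
\delta(g)=abt=a'b't^{-1}.
\]
Equation (\ref{S0}) says that
\begin{equation}\label{cot}
t=-1\qquad\text{or}\qquad \frac{(1+a)(1+b)}{(1-a)(1-b)}=\frac{(1+a')(1+b')}{(1-a')(1-b')}.
\end{equation}
For an equivariant line bundle of degree $d$ on $S$, the eigenvalue at $x$ is $t^d$ times the eigenvalue at $y$. Hence Lemma \ref{sphere} b) gives
\begin{equation}\label{shift}
\{a',b'\}=\{at,bt\}\quad\text{if the kernel of the action of $\langle g\rangle$ on $S$ has order $>2$.}
\end{equation}

\emph{The determinant.} If $n$ is not a prime power, then $g$ is a product of powers of $g$ of smaller order, so that $\delta(g)=1$ by induction and Lemma \ref{sphere}.

If $n$ is odd, then $t\neq-1$ and (\ref{shift}) applies. Clearing denominators in (\ref{cot}) we get $(a+b)(1-t)(1-abt)=0$. Since $a+b\neq0$, we have $\delta(g)=1$.

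Let $n=2^k\geq4$. The involution $g^{n/2}$ fixes $S$ and acts as $-1$ on $N$. Thus $a,b,a',b'$ are primitive $n$-th roots of unity and $t^{n/2}=1$. Let $\zeta$ be a primitive $n$-th root of unity and write $L(g^j)=P(\zeta^j)$ with $P\in\Z[z]$. By induction and Lemma \ref{sphere} the character $L$ vanishes on $\langle g^2\rangle$, so that $P$ is divisible by $z^{n/2}-1$. It follows that
\begin{equation}\label{even}
L(g)\in 2\,\Z[\zeta].
\end{equation}
We also know that $\delta(g)^2=1$ and that the eigenvalues of $g^2$ at $y$ are the inverses of those at $x$, i.e.
\[
\{a'^2,b'^2\}=\{a^{-2},b^{-2}\}=\{(at)^2,(bt)^2\}.
\]
Since $a'b'=abt^2$, we can assume that $(a',b')=\pm(at,bt)$. Suppose that $abt=-1$ and put $\Pi=(1-a)(1-b)(1-a')(1-b')$. By (\ref{L0}),
\[
\overline{L(g)}=\frac{(1-a')(1-b')-t(1-a)(1-b)}{(1-t)\,\Pi}=
\begin{cases}
\dfrac{2}{\Pi}&\text{for the sign }+,\\[10pt]
\dfrac{2(1-a^{-1})(1+at)}{(1-t)\,\Pi}&\text{for the sign }-.
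\end{cases}
\]
Let $v$ be the valuation of $\Q(\zeta)$ at the prime $1-\zeta$. Then $v(\Pi)=4$, and $v((1-a^{-1})(1+at))=2$ because $-at$ is a primitive $n$-th root of unity. In both cases $v(\overline{L(g)}/2)<0$, contradicting (\ref{even}). Thus $\delta(g)=1$.

\emph{The eigenvalues at $y$.} We now have $ab=(a'b')^{-1}=t^{-1}$, for any $n$. Let $s=a+b$ and $s'=a'^{-1}+b'^{-1}$. If $t\neq-1$, then (\ref{cot}) can be written as
\[
\frac{1+t^{-1}+s}{1+t^{-1}-s}=\frac{1+t^{-1}+s'}{1+t^{-1}-s'}.
\]
This gives $s=s'$, hence $\{a',b'\}=\{a^{-1},b^{-1}\}$.

If $t=-1$, then the kernel of the action on $S$ has order $n/2\geq2$. For $n>4$ we conclude by (\ref{shift}), since $at=b^{-1}$ and $bt=a^{-1}$. For $n=4$ we have $a^2=b^2=ab=-1$, so that $a=b=\pm i$, and similarly $a'=b'=\pm i$. If $a'=a$, then (\ref{L0}) gives $L(g)=\pm i/2$, which is not an algebraic integer. Thus $a'=a^{-1}$.
\end{proof}

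This proves the second part of Theorem \ref{main}. Since the elements of finite order are dense in a compact Lie group, a comparison of characters gives the following.

\begin{cor}\label{su3}
If a compact group of automorphisms fixes a point $x$, then its action on $T_xX$ embeds it in $\SU(3)$. If it fixes a second point $y$, then the representation $T_yX$ is the complex conjugate of $T_xX$.
\end{cor}

\section{Invariant spheres}

From now on $G$ is a compact group of automorphisms of $X$. In this section we assume that the fixed locus of some normal subgroup of $G$ is a sphere $S$. By Lemma \ref{sphere} this happens for example if $G$ has a central involution.

The group $G$ acts holomorphically on $S\cong\PP^1$. In a suitable coordinate we obtain an exact sequence
\[
1\longrightarrow K\longrightarrow G\longrightarrow \bar G\longrightarrow1,\qquad \iota:\bar G\hookrightarrow\SO(3).
\]
The kernel $K$ is not trivial, and by Corollary \ref{su3} it acts on each fiber of the normal bundle $N$ as a subgroup of $\SU(2)$.

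\begin{pro}\label{so4}
The group $G$ is isomorphic to a closed subgroup of $\SO(4)$.
\end{pro}

\begin{proof}
We distinguish two cases.\\

\noindent\fbox{$|K|>2$} Let $\tilde G=G\times_{\SO(3)}\SU(2)$. This group acts on $N$ and on $\mathcal O(1)$, where $\mathcal O(2)=TS$. Hence it acts on the rank two bundle
\[
W=N\otimes\mathcal O(1),\qquad \det W=\Lambda^3TX|_S,
\]
and the element $(1,-1)$ acts as $-1$. We claim that $W$ has an invariant flat unitary connection.

Let $\nabla$ be any invariant unitary connection. Its curvature $F$ takes values in the bundle $\mathfrak c$ of skew-Hermitian endomorphisms commuting with $K$. If $K$ is not abelian, then $\mathfrak c$ consists of scalars, and $W$ has degree zero. If $K$ is abelian, then it is cyclic or a circle, so it contains an element of finite order greater than two. By Lemma \ref{sphere} b) the bundle $W$ is then the sum of two eigenbundles of degree zero, and $\mathfrak c$ consists of the diagonal endomorphisms. In both cases $\mathfrak c$ is a bundle of abelian Lie algebras with a parallel trivialization, and $\int_SF=0$.

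Therefore there is a unique $\mathfrak c$-valued $1$-form $\alpha$, coclosed for the round metric, such that $d\alpha=F$. Being unique, it is invariant. The connection $\nabla-\alpha$ is invariant and flat, as claimed.

Since $S$ is simply connected, the parallel sections of $W$ give a representation $\rho:\tilde G\to\Un(2)$. Every element of $\tilde G$ has a fixed point on $S$, where it acts trivially on $\det W$ by Corollary \ref{su3}. Thus $\rho$ takes values in $\SU(2)$. Together with the projection $\tilde G\to\SU(2)$ it gives a homomorphism $\tilde G\to\SU(2)\times\SU(2)$ which sends $(1,-1)$ to $(-1,-1)$, hence a homomorphism $G\to\SO(4)$. An element of its kernel acts trivially on $S$ and on $N$, so it is the identity.\\

\noindent\fbox{$|K|=2$} Here $G$ is a central extension of $\bar G$, with class $e\in H^2(B\bar G,\Z/2)$. The class of the double cover $\SO(4)\to\SO(3)\times\SO(3)$ is the sum of the classes $w_2$ of the two factors. So it is enough to find a homomorphism $\rho:\bar G\to\SO(3)$ such that
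\begin{equation}\label{w2}
e=w_2(\iota)+w_2(\rho),
\end{equation}
because then $G$ is isomorphic to the preimage in $\SO(4)$ of the graph of $\rho$.

If $\bar G$ is cyclic, $D_n$ with $n$ odd, $A_4$, $A_5$, $\SO(2)$ or $\SO(3)$, then $H^2(B\bar G,\Z/2)$ is generated by $w_2(\iota)$. We can take for $\rho$ either $\iota$ or the trivial homomorphism.

The remaining groups are $D_n$ with $n$ even, $S_4$ and $\Or(2)$. The dimension of $H^2(B\bar G,\Z/2)$ is $3$, $2$ and $2$ respectively, and equals the number of conjugacy classes of involutions. The restrictions of $w_2(\iota)$ and of the squares of the classes in $H^1(B\bar G,\Z/2)$ to the subgroups of order two span a space of this dimension. Hence a class of degree two is determined by these restrictions.

Call an involution of $\bar G$ \emph{split} if its lifts to $G$ have order two, i.e. if the restriction of $e$ vanishes on it. If all involutions are split, then $e=0$ and we take $\rho=\iota$. Otherwise we will find a character $\varepsilon:\bar G\to\{\pm1\}$ whose value on an involution is $-1$ exactly when the involution is split. Then $\rho=\mathrm{diag}(\varepsilon,\varepsilon,1)$ satisfies (\ref{w2}).

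Observe that a Klein four-group in $\bar G$ cannot contain exactly two non-split involutions. Indeed, their lifts $g,k$ would satisfy $g^2=k^2\neq1$ and $(gk)^2=1$, so they would commute. The element $g$ has order four and has two fixed points, which lie on $S$ and are exchanged by $k$. Thus its eigenvalues at the two points are the same. By Theorem \ref{local} they are $(-1,i,i)$ at one point and $(-1,-i,-i)$ at the other, a contradiction.

If $\bar G=D_n$ with $n\equiv2\pmod4$, then $\bar G$ retracts onto a Klein four-group $V$ which meets each class of involutions once. The number of non-split involutions in $V$ is one or three, so that together with the identity they form the kernel of a character of $V$. Its composition with the retraction is the required $\varepsilon$.

In the other cases the commutator subgroup of $\bar G$ contains exactly one class $c$ of involutions. Any involution $r\notin c$ lies in a Klein four-group whose other involutions are a conjugate of $r$ and an element of $c$. Since some involution is non-split, the observation shows that those in $c$ are non-split. The characters $\bar G\to\{\pm1\}$ are trivial on $c$ and take arbitrary values on the other classes of involutions. Hence $\varepsilon$ exists.
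\end{proof}

\section{Invariant pairs of points}

\begin{pro}\label{pair}
If $G$ preserves a pair of points $\{x,y\}$, then it is isomorphic to a closed subgroup of either $\SU(3)\rtimes\Z/2$ or $\SO(4)$.
\end{pro}

\begin{proof}
Let $H$ be the stabilizer of $x$ and let $\rho:H\hookrightarrow\SU(3)$ be its action on $T_xX$. We can assume that there is $k\in G\setminus H$. By Corollary \ref{su3} the representation $h\mapsto\rho(k^{-1}hk)$ is isomorphic to $\bar\rho$. We look for an antiunitary map $A$ of $\C^3$ such that
\begin{equation}\label{anti}
A\rho(h)A^{-1}=\rho(khk^{-1})\quad(h\in H),\qquad A^2=\rho(k^2).
\end{equation}
Write $A(z)=B\bar z$ with $B\in\Un(3)$. Multiplying $A$ by a scalar of modulus one does not affect (\ref{anti}), so that we can arrange $\det B=1$. Then $k\mapsto A$ extends $\rho$ to an embedding of $G$ in $\SU(3)\rtimes\Z/2$. In each of the following cases we will either find $A$ or apply Proposition \ref{so4}.\\

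\noindent\fbox{$\rho$ irreducible} There is an antiunitary $A$ satisfying the first condition in (\ref{anti}), and $A^2=c\rho(k^2)$ for a scalar $c$ by Schur's lemma. Since $A$ commutes with both $A^2$ and $\rho(k^2)$, the number $c$ is real. Moreover $c^3=\det(B\bar B)=1$. Thus $c=1$.\\

\noindent\fbox{$\rho$ reducible, $H$ not abelian} The closure $H'$ of the commutator subgroup of $H$ is a non-trivial normal subgroup of $G$, and it fixes a complex line in $T_xX$ pointwise. Its fixed locus has a component of positive dimension and is contained in the fixed locus of an element of prime order. By Lemma \ref{fix} it is a sphere, so that Proposition \ref{so4} applies.\\

\noindent\fbox{$H$ abelian} Let $e_1,e_2,e_3$ be an orthonormal basis of eigenvectors, with characters $\theta_1,\theta_2,\theta_3$. These are permuted by the involution $\theta\mapsto\theta^*$, where $\theta^*(h)=\overline{\theta(k^{-1}hk)}$.

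Assume that $\theta_j^*=\theta_j$ for all $j$. Then $k$ acts on $H$ by inversion, and since it commutes with $k^2\in H$ we have $k^4=1$. If $k^2=1$ we take for $A$ the complex conjugation. Otherwise $k^2$ is a central involution of $G$, and Proposition \ref{so4} applies.

In the remaining case we can assume that $\theta_2=\theta_1^*$. Then $\theta_3=(\theta_1\theta_2)^{-1}$ satisfies $\theta_3^*=\theta_3$. Moreover $\theta_2(k^2)=\overline{\theta_1(k^2)}$, so that $\theta_3(k^2)=1$. The antiunitary map given by
\[
Ae_1=e_2,\qquad Ae_2=\theta_1(k^2)e_1,\qquad Ae_3=e_3
\]
satisfies (\ref{anti}).
\end{proof}

\section{Elementary abelian subgroups}

\begin{lemma}\label{elem}
Let $p$ be a prime and let $E\subset G$ be a finite $p$-group.
\begin{enumerate}[a)]
\item If $p$ is odd, then $E$ embeds in $\SU(3)$. In particular its $p$-rank is at most two, and it is abelian if $p\geq5$.
\item If $E\cong\Z/p$, then the order of $N_G(E)/C_G(E)$ divides $6$.
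\item If $E\cong(\Z/p)^2$, then $X^E$ is a pair of points, $N_G(E)/C_G(E)$ has no elements of order four and $C_G(E)$ has an abelian subgroup of index at most two.
\item The $2$-rank of $G$ is at most three. If $E\cong(\Z/2)^3$, then $C_G(E)=E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $E\neq1$ and that either $p$ is odd or $E\cong(\Z/2)^2$. Let $h$ be a central element of $E$ of order $p$. If $X^h$ is a pair of points, then $p$ is odd and $E$ fixes both. If $X^h$ is a sphere, then $E$ acts on it through a cyclic group of rotations. Thus $X^E$ is a pair of points or a sphere, and a) follows from Corollary \ref{su3}.

In b) we can assume $p$ to be odd, and we regard $N_G(E)/C_G(E)$ as a subgroup of $\F_p^*$. It acts freely on the non-trivial characters of $E$. If $X^E$ is a sphere, it preserves the pair of characters of the normal bundle, so that its order divides two. If $X^E=\{x,y\}$, a subgroup of index at most two permutes the three characters of $T_xX$, counted with multiplicity. The order of this subgroup divides three.

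In c) let $\theta_1,\theta_2,\theta_3$ be the characters at a fixed point $x$. They generate the dual group of $E$ and their product is trivial, hence they are distinct and non-trivial. Thus $X^E=\{x,y\}$, and the stabilizer of $x$ in $C_G(E)$ acts diagonally on $T_xX$, so it is abelian. The characters at $y$ are the $\theta_j^{-1}$. It follows that an element of $N_G(E)$ acts on the dual group by a permutation of the $\theta_j$, possibly composed with the inversion. The order of such a map divides six.

Finally, the centralizer of a non-trivial elementary abelian $2$-group has a central involution, so it embeds in $\SO(4)$ by Proposition \ref{so4}. The $2$-rank of $\SO(4)$ is three. Any subgroup $(\Z/2)^3$ of it is the group of diagonal matrices in a suitable basis, which is its own centralizer. This gives d).
\end{proof}

\begin{pro}\label{normal}
If $G$ has a non-trivial finite abelian normal subgroup, then it is isomorphic to a closed subgroup of $\SO(4)$, $\SU(3)\rtimes\Z/2$ or $2^3\cdot\GL_3(2)$.
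\end{pro}

\begin{proof}
Let $E$ be minimal among such subgroups, so that $E\cong(\Z/p)^r$. If $r\leq2$, then $X^E$ is a sphere or a pair of points, and we apply Proposition \ref{so4} or \ref{pair}.

Otherwise, by Lemma \ref{elem}, we have $E\cong(\Z/2)^3$ and $G/E\subset\GL_3(2)$. This subgroup is irreducible by the minimality of $E$, so its order is $7$, $21$ or $168$. In the first two cases both $G$ and the preimage of $G/E$ in $2^3\cdot\GL_3(2)$ are split extensions by the Schur--Zassenhaus theorem, hence they are isomorphic.

In the last case the split extension contains $(\Z/2)^4$, generated by a plane in $\F_2^3$ and by the transvections fixing it pointwise. By Lemma \ref{elem} d) the group $G$ is the non-split extension.
\end{proof}

\section{Simple groups}

\begin{pro}\label{simple}
Let $G\neq1$ be a finite group of automorphisms without non-trivial abelian normal subgroups. Then $G$ is one of
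\[
A_5,\quad L_2(7),\quad \PGL_2(7),\quad L_2(8),\quad L_2(13),\quad U_3(3),\quad \Aut(U_3(3)).
\]
\end{pro}

\begin{proof}
The socle $\Gamma$ of $G$ is a product of non-abelian simple groups, and $\Gamma\subset G\subset\Aut(\Gamma)$. Since the $2$-rank is at most three, there is only one factor and it appears in Theorem \ref{rank}. We go through the list. The letters a)--d) refer to Lemma \ref{elem}, and $q=p^f$ is odd.
\begin{enumerate}[$-$]
\item The group $L_2(q)$ contains the additive group of $\F_q$, with a faithful action of a cyclic group of order $(q-1)/2$. We have $f\leq2$ by a). If $f=2$, then $4$ divides $(q-1)/2$, contradicting c). If $f=1$, then $q=5,7$ or $13$ by b).
\item In particular $A_6\cong L_2(9)$ does not occur, and neither do $A_7$, $M_{11}$, $M_{12}$ and $O'N$, which contain it. In the same way we exclude $J_1\supset L_2(11)$ and ${}^2G_2(q)\supset L_2(q)$.
\item The group $\SL_3(q)$ contains $\F_p^2\rtimes\SL_2(p)$, which meets the center trivially. So the latter group is contained in $L_3(q)$, $G_2(q)$ and ${}^3D_4(q)$. This contradicts c).
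\item A Sylow $p$-subgroup of $U_3(q)$ is not abelian and contains an elementary abelian group of order $q^2$. Thus $q=3$ by a).
\item A Sylow $2$-subgroup $P$ of $U_3(4)$ has order $64$ and center $E\cong(\Z/2)^2$. The centralizer of $E$ contains $P$ and an element of order five which acts on $P/E$ without non-trivial fixed elements. Hence it has no abelian subgroup of index at most two, contradicting c).
\item The Sylow $2$-subgroups of $Sz(8)$ and $U_3(8)$ are not abelian and have center $(\Z/2)^3$. This contradicts d).
\end{enumerate}
We are left with $L_2(5)\cong A_5$, $L_2(7)$, $L_2(8)$, $L_2(13)$ and $U_3(3)$. Their outer automorphism groups have prime order, so that $G$ is either $\Gamma$ or $\Aut(\Gamma)$.

The groups $\PGL_2(5)$ and $\PGL_2(13)$ contain $\F_p\rtimes\F_p^*$ with $p=5$ and $p=13$, so they are excluded by b). The group $\Aut(L_2(8))$ contains the non-abelian group $\Z/9\rtimes\Z/3$. In a faithful representation of this group of dimension three, a generator of $\Z/9$ has eigenvalues $\zeta,\zeta^4,\zeta^7$, where $\zeta$ is a primitive ninth root of unity. Its determinant is $\zeta^3\neq1$, contradicting a).
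\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to show that a compact group of automorphisms $G$ embeds in $G_2$. All the groups in Propositions \ref{normal} and \ref{simple} are subgroups of $G_2$, by the examples in Section 1. So we can assume that the identity component $G^0$ is not trivial and that $G$ has no non-trivial finite abelian normal subgroups.

The center of $G^0$ is then trivial, since for any prime $p$ its $p$-torsion is finite and normal in $G$. By Lemma \ref{elem} a) the rank of $G^0$ is at most two. Hence $G^0$ is one of
\[
\SO(3),\quad \SO(3)\times\SO(3),\quad \SO(5),\quad \mathrm{PSU}(3),\quad G_2.
\]
The second and the third group contain $(\Z/2)^4$, and the fourth contains the Valentiner group $A_6$. They are excluded by Lemma \ref{elem} d) and Proposition \ref{simple}.

The groups $\SO(3)$ and $G_2$ have trivial center and only inner automorphisms, so that $G=G^0\times C$ with $C$ finite. The group $C$ centralizes a Klein four-group of $G^0$, hence it is solvable by Lemma \ref{elem} c). Since it has no non-trivial abelian normal subgroups, it is trivial. Thus $G$ is $\SO(3)$ or $G_2$.
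\end{proof}

\end{document}
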